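# Analysis of Exact Termination in Wolfe's Nearest-Point Algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper bounds the number of steps that Wolfe's algorithm needs to find the point of a polytope nearest to a given target. Earlier polynomial bounds concern approximate solutions, and yield exact ones only at a cost that grows with the bit length of the input. It is proven here that the unmodified algorithm stops at the exact solution after $O(d^2K\log 2K)$ insertions, for every real polytope and every real target. Here $d$ is the dimension and $K$ is the squared ratio of the diameter to the pyramidal width. As an example, the Fujishige–Wolfe algorithm is shown to be strongly polynomial on matroid base polytopes. A companion bound for bounded-variable least squares settles the capacitated case left open by Fujishige, Kitahara and Végh.

**MSC classification:** 90C20, 90C27, 52B55.

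**Keywords:** minimum-norm point, active-set method, submodular minimization, strongly polynomial algorithm.

## 1. Introduction

This paper studies how long *Wolfe's algorithm* runs before it stops. The algorithm, due to Wolfe (1976), computes the point of a polytope $P$ nearest to a target $z$. It accesses $P$ only by minimizing linear functions, so it applies to polytopes with exponentially many vertices and facets. Its best-known use is in submodular function minimization, where it is called the Fujishige–Wolfe algorithm (see Fujishige and Isotani (2011)).

Wolfe's algorithm is an *active-set method*. Such a method greedily adds an element to a working set, refits by least squares, and discards elements whose coefficients fall to zero. Another standard example is the nonnegative least squares algorithm of Lawson and Hanson (1974). These methods end at an exact solution. However, the usual proof of this fact says only that no working set repeats, which gives an exponential bound.

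The question considered here is whether the number of steps is bounded by a polynomial in the dimension and the condition number of $P$, uniformly over all targets. A convergence rate does not answer this question. As the target varies, the error of an incorrect working set can be arbitrarily small, so no fixed accuracy guarantees termination.

Several earlier papers bear on this question. Chakrabarty et al. (2014) bound the number of steps needed for accuracy $\varepsilon$ by a multiple of $1/\varepsilon$. They deduce a pseudo-polynomial bound for minimizing integer-valued submodular functions. Lacoste-Julien and Jaggi (2015) obtain a bound proportional to $\log(1/\varepsilon)$ in terms of the *pyramidal width* of $P$. Peña and Rodríguez (2019) identify this width with a simpler quantity, the *facial distance*. For rational data, linear convergence implies a bound for exact termination, but that bound grows with the bit length of the target.

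In the other direction, De Loera et al. (2020) give an exponential example for one insertion rule. Disser and Mosis (2026) show that Wolfe's method generalizes the simplex method. They ask, as their Open Problem 2, whether the standard insertion rule needs superpolynomially many steps on some submodular base polytopes.

The closest earlier work is Fujishige et al. (2023). For nonnegative least squares with an $m\times n$ matrix $A$, that paper proves that the Lawson–Hanson algorithm stops after $O(n^2m^2\kappa^2\|A\|^2\log(n+\kappa))$ iterations, where $\kappa$ is the circuit imbalance of $(A\mid I)$. It leaves open the capacitated case, in which the variables also have upper bounds, and expects a similar result there. A bound of this form is of little use for Wolfe's algorithm on combinatorial polytopes. The columns would be the vertices, whose number and circuit imbalance can both be exponential.

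This paper first settles the capacitated case. The same argument improves the bound above for nonnegative least squares by a factor of $n^2/m$.

The paper then answers the question for Wolfe's algorithm. The factor $\log(1/\varepsilon)$ in the linear convergence bound is replaced by $O(d^2\log 2K)$, and the conclusion becomes exact termination. No rationality, nondegeneracy or strict complementarity is assumed. It follows that the question of Disser and Mosis has a negative answer for integer-valued submodular functions with polynomially bounded marginal values, even after an arbitrary real modular function is added. Their question for unrestricted submodular functions is not decided here.

The proofs charge each step to an element of the final solution that is missing from the current working set. They use the principle that a variable which is large relative to all future movement never returns to zero. This principle goes back to Tardos (1985) and Orlin (1993), and was applied to active-set methods by Fujishige et al. (2023). The difficulty for Wolfe's algorithm is that the vertices of a well-conditioned polytope can span very flat simplices, on which a small movement changes the weights greatly. The main new step shows that the algorithm limits this flatness by itself: every vertex it inserts is far from the affine hull of the working set.

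## 2. Precursor: Iteration Bounds for Bounded-Variable Least Squares without Nondegeneracy Conditions

This section treats a simpler setting, in which the conditioning of every working set is controlled by the matrix. It also introduces the charging argument used later.

### 2.1. Framework

The data are a nonzero matrix $A\in\mathbb R^{m\times n}$, a vector $b\in\mathbb R^m$, and upper bounds $u\in(0,\infty]^n$. The problem is to minimize
$$f(x)=\tfrac12\|Ax-b\|^2\quad\text{subject to}\quad 0\le x\le u.$$
Norms without a subscript are Euclidean. Let $g=\nabla f(x)$. The *violation* of an index $j$ is $-g_j$ if $x_j=0$, and is $g_j$ if $x_j=u_j$. The following procedure is the Lawson–Hanson algorithm with upper bounds (see Stark and Parker (1995)).

**Algorithm 1.** *Bounded-Variable Least Squares*

*Initialize* $x=0$ and $J=\varnothing$.

1. *If* no index outside $J$ has positive violation, *stop*. *Else* add to $J$ an index of largest violation.
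2. *Set* $y$ to be the minimizer of $f$ among vectors that agree with $x$ outside $J$.
3. *If* $0<y_j<u_j$ for all $j\in J$, *update* $x=y$ and go to 1.
4. *Else* move $x$ to the last feasible point of the segment $[x,y]$, delete from $J$ the indices now at a bound, and go to 2.

A *cycle* runs from one insertion to the next return to step 1. Let $T$ be the number of cycles.

### 2.2. Formal Analysis

Let $a$ be the largest norm of a column of $A$. Let $\sigma$ be the minimum, over nonempty linearly independent sets of columns, of the smallest singular value of the corresponding submatrix. Set
$$\chi=a/\sigma\ge1,\qquad c_A=\chi^2\log_2(640\,n^4\chi^3).$$

**Theorem 1.** *For every $b$ and $u$, Algorithm 1 stops at an optimal solution, and*
$$T\le 40\,n^4c_A.$$
*If in addition $u_j=\infty$ for all $j$, and the returned solution has $s$ nonzero coordinates, then*
$$T\le 200\,s\,c_A.$$

Fujishige et al. (2023, Section 2.1) prove an inequality which gives $\|e\|\le m\kappa\|Ae\|$ for vectors $e$ supported on independent columns. Thus $\chi\le m\kappa\|A\|$, and the first statement is a polynomial bound of the kind they anticipated. For network matrices $\kappa=1$, so the bound is polynomial in $m$ and $n$ for arbitrary real demands and capacities. Since $s\le m$, the second statement replaces their factor $n^2m^2$ by $m^3$.

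## 3. Wolfe's Algorithm

Theorem 1 relies on every independent set of columns being well conditioned. This section makes no such assumption about sets of vertices.

### 3.1. Framework

Let $\mathcal V\subset\mathbb R^n$ be a finite set of *atoms*. Let $P=\operatorname{conv}\mathcal V$ have dimension $d\ge1$ and diameter $D$. The problem is to minimize a strongly convex function $f$ over $P$. Wolfe's case is $f(x)=\frac12\|x-z\|^2$.

The algorithm keeps an affinely independent set $S\subseteq\mathcal V$ and a point $x\in\operatorname{conv}S$. The *weights* of a point of $\operatorname{aff}S$ are its barycentric coordinates.

**Algorithm 2.** *Wolfe's Algorithm*

*Initialize* $x$ at any atom, and $S=\{x\}$.

1. *Set* $v\in\arg\min_{w\in\mathcal V}\langle\nabla f(x),w\rangle$. *If* $\langle\nabla f(x),x-v\rangle=0$, *stop*. *Else* add $v$ to $S$.
2. *Set* $y$ to be the minimizer of $f$ on $\operatorname{aff}S$.
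3. *If* all weights of $y$ are positive, *update* $x=y$ and go to 1.
4. *Else* move $x$ to the last point of $[x,y]$ in $\operatorname{conv}S$, delete from $S$ one or more atoms of weight zero, and go to 2.

Step 1 is the standard, or *linopt*, insertion rule, with ties broken arbitrarily. Cycles, usually called major cycles, and their number $T$ are defined as before. Deletions cannot outnumber insertions, so step 2 is executed at most $2T$ times.

### 3.2. Formal Analysis

**Condition 1** (*Objective*). The function $f:\mathbb R^n\to\mathbb R$ is differentiable, and there are constants $0<\mu\le L$ such that for all $x,y$,
$$\frac\mu2\|y-x\|^2\le f(y)-f(x)-\langle\nabla f(x),y-x\rangle\le\frac L2\|y-x\|^2.$$

In Wolfe's case, Condition 1 holds with $\mu=L=1$ for every target. Define the facial distance and the condition number by
$$\delta=\min_F\ \operatorname{dist}\big(F,\operatorname{conv}(\mathcal V\setminus F)\big),\qquad K=\frac L\mu\cdot\frac{D^2}{\delta^2},$$
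where $F$ ranges over the nonempty proper faces of $P$. Then $0<\delta\le D$ and $K\ge1$.

**Theorem 2.** *Suppose Condition 1 holds. Then Algorithm 2 stops at the exact minimizer of $f$ on $P$. If its final working set has $s$ atoms, then*
$$T\le 1+17\,s\,d\,K\ln(9K).$$
*In particular, $T\le1+17\,d(d+1)K\ln(9K)$.*

The bound does not involve the target or the number of atoms. It also does not involve the smallest positive weight in the solution, which can be arbitrarily close to zero. The algorithm needs no knowledge of $K$.

Theorem 2 also restricts possible counterexamples. Any family of instances on which the linopt rule takes superpolynomially many cycles in $d$ must have superpolynomial $D/\delta$. A delicate placement of the target cannot suffice.

## 4. Examples and Extensions

This section applies Theorem 2 to polytopes from combinatorial optimization. In Sections 4.1 and 4.2, $\mathcal V$ is the vertex set of $P$ and $f(x)=\frac12\|x-z\|^2$.

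### 4.1. Integral Polytopes with Small Constraint Coefficients

**Condition 2** (*Integrality*). The vertices of $P$ lie in $\mathbb Z^n$. In addition, $P=\{x:Cx\le c\}$ for an integer matrix $C$ whose entries are at most $\Delta$ in absolute value.

The number of rows of $C$ is unrestricted, and the algorithm does not use them.

**Theorem 3.** *Suppose Condition 2 holds. Then for every $z\in\mathbb R^n$, Algorithm 2 finds the point of $P$ nearest to $z$ in*
$$O\big(n^5\Delta^2D^2\log(2n\Delta D)\big)$$
*cycles. For a $0/1$ polytope with $\Delta=1$, this is $O(n^6\log 2n)$.*

The last case includes matching polytopes (Edmonds (1965)), as well as matroid and matroid intersection polytopes (Edmonds (1970)). When $z\in P$, the output is an exact decomposition of $z$ into at most $n+1$ vertices.

For rational $z$, the numbers that occur also have polynomial size. The weights $\alpha$ of $y$ solve a linear system formed from $z$ and the atoms. If a move from weights $\lambda$ is blocked by an atom $w$, the new weights are proportional to $\lambda_w\alpha-\alpha_w\lambda$. Bit lengths therefore grow additively within a cycle and are reset at its end. For polynomially bounded $\Delta$ and $D$, the algorithm is thus strongly polynomial whenever step 1 is.

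### 4.2. The Fujishige–Wolfe Algorithm

Let $\phi$ be a submodular function on the subsets of $E=\{1,\dots,n\}$, with $\phi(\varnothing)=0$. Write $x(I)=\sum_{i\in I}x_i$. The base polytope of $\phi$ is
$$B(\phi)=\{x: x(I)\le\phi(I)\text{ for all }I\subseteq E,\ \ x(E)=\phi(E)\}.$$
The Fujishige–Wolfe algorithm is Algorithm 2 on $B(\phi)$ with $z=0$, using Edmonds' greedy algorithm in step 1. The indices of the negative coordinates of its output form a minimizer of $\phi$ (see Fujishige and Isotani (2011)).

**Theorem 4.** *Let $\phi(I)=\psi(I)+w(I)$, where $\psi$ is an integer-valued submodular function and $w\in\mathbb R^n$ is arbitrary. Let $M\ge1$ satisfy*
$$\psi(\{i\})-\big(\psi(E)-\psi(E\setminus\{i\})\big)\le M\quad\text{for all }i.$$
*Then the Fujishige–Wolfe algorithm finds the exact minimum-norm point of $B(\phi)$ in $O(n^6M^2\log(2nM))$ cycles.*

For a matroid rank function one may take $M=1$. For the cut function of a simple graph one may take $M=2n$. In both cases the algorithm is strongly polynomial, whatever the weights $w$. The bound of Chakrabarty et al. (2014), in contrast, requires $w$ to be integral and grows polynomially with its magnitude.

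### 4.3. Variants of Algorithm 2

Steps 2–4 may be replaced by exact minimization of $f$ over $\operatorname{conv}S$, followed by deletion of all atoms of weight zero. This is simplicial decomposition in the sense of von Hohenbalken (1977). Every cycle is then complete in the sense of Section A.1, and the proof of Theorem 2 applies unchanged.

The insertion rule may also be inexact. Suppose that after the first cycle, the inserted atom attains only a fraction $\theta\in(0,1]$ of $\max_{w\in\mathcal V}\langle\nabla f(x),x-w\rangle$. Then inequality (A.4), written for the value attained, holds with $\theta\delta$ in place of $\delta$. The decrease $h_t/2$ in the proof of Lemma 7 becomes $\theta h_t/2$. Theorem 2 therefore holds with $K/\theta^2$ in place of $K$.

## 5. Conclusion

Wolfe's algorithm has been shown to terminate exactly after a number of cycles that is polynomial in the dimension and the condition number of the polytope, uniformly over targets. An analogous bound holds for bounded-variable least squares. The exponents in these bounds are not claimed to be optimal.

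## Appendix A. Proofs

This appendix proves Theorems 1–4. Throughout, $x_t$ is the iterate after $t$ cycles, and cycle $t$ leads from $x_t$ to $x_{t+1}$. The working set at $x_t$ is $J_t$ or $S_t$, and $g_t=\nabla f(x_t)$.

### A.1. Properties Common to Both Algorithms

Each $x_t$ minimizes $f$ on the affine set defined by its working set. The gradient $g_t$ is orthogonal to the directions of that set, but not to the direction added in step 1. Working sets therefore remain linearly independent in Algorithm 1 and affinely independent in Algorithm 2.

Let $\mathcal A_t$ be the enlarged affine set just after the insertion in cycle $t$. In Algorithm 1, let $Q_t$ be its intersection with the box. In Algorithm 2, let $Q_t$ be the convex hull of the enlarged working set. Call cycle $t$ *complete* if $x_{t+1}$ minimizes $f$ on $Q_t$. The use of cycles with at most one deletion follows Chakrabarty et al. (2014).

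**Lemma 1.** *Every cycle strictly decreases $f$, and both algorithms stop at an optimal solution. A cycle with at most one deletion is complete.*

*Proof.* Let $y$ minimize $f$ on $\mathcal A_t$. The added direction is a descent direction, so $0>f(y)-f(x_t)\ge\langle g_t,y-x_t\rangle$. Only the added direction contributes to this inner product, so its coefficient in $y-x_t$ has the feasible sign. All other constraints of $Q_t$ are strict at $x_t$. The first move thus has positive length, and it strictly decreases $f$ by convexity. Later moves do not increase $f$.

Each cycle is finite because step 4 shrinks the working set. Each $x_t$ is the unique minimizer on one of finitely many affine sets, so $T<\infty$. The stopping rules are the first-order optimality conditions.

If there is no deletion, then $x_{t+1}=y$ and the cycle is complete. If there is exactly one, it follows the first move. Let $\ell\ge0$ be the corresponding affine constraint of $Q_t$. Since $\ell$ vanishes after a move of positive length toward $y$, it follows that $\ell(y)\le0$. For any $q\in Q_t$, the segment $[q,y]$ then contains a point $q'$ with $\ell(q')=0$. Because $x_{t+1}$ minimizes $f$ on $\mathcal A_t\cap\{\ell=0\}$,
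$$f(x_{t+1})\le f(q')\le\max\{f(q),f(y)\}=f(q).\qquad\square$$

From now on, $x^*=x_T$ and $h_t=f(x_t)-f(x^*)$. Thus $h_t>0$ for $t<T$. Set $h_t=0$ for $t>T$.

### A.2. Proof of Theorem 1

Let $g^*=g_T$ and $\rho_t=(2h_t)^{1/2}$. For $t<T$, let $G_t>0$ be the largest violation at $x_t$. Since $f$ is quadratic,
$$h_t=\tfrac12\|A(x_t-x^*)\|^2+\sum_jg_j^*(x_{tj}-x_j^*)=\langle g_t,x_t-x^*\rangle-\tfrac12\|A(x_t-x^*)\|^2.\tag{A.1}$$
Each term of the sum is nonnegative by optimality. In particular, $\|A(x_t-x^*)\|\le\rho_t$.

#### A.2.1. Decay of the Error

Call a vector $e$ *admissible* at $x_t$ if $e_j\ge0$ whenever $x_{tj}=0$, and $e_j\le0$ whenever $x_{tj}=u_j$.

**Lemma 2.** *If $e$ is admissible at $x_t$ and has at most $k$ nonzero coordinates outside $J_t$, then $-\langle g_t,e\rangle\le G_t\sqrt k\,\|Ae\|/\sigma$.*

*Proof.* Apply Carathéodory's theorem for cones modulo the span of the columns in $J_t$. This gives an admissible $\tilde e$ with $A\tilde e=Ae$, supported on independent columns, and with at most $k$ nonzero coordinates outside $J_t$. The vector $g_t$ lies in the row space of $A$ and vanishes on $J_t$. Hence
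$$-\langle g_t,e\rangle=-\langle g_t,\tilde e\rangle\le G_t\sum_{j\notin J_t}|\tilde e_j|\le G_t\sqrt k\,\|Ae\|/\sigma.\qquad\square$$

Take $e=x^*-x_t$ and $k=n$, and maximize over the value of $\|Ae\|$ in (A.1). This gives $h_t\le nG_t^2/(2\sigma^2)$, that is, $G_t\ge\sigma\rho_t/\sqrt n$.

**Lemma 3.** *Let $H=n\lceil9n^2\chi^2\rceil\le10n^3\chi^2$. Then $\rho_{t+H}\le\rho_t/2$ for all $t$.*

*Proof.* Suppose not. Then $t+H<T$, and the largest violation is at least $\gamma=\sigma\rho_t/(2\sqrt n)$ at all times $t,\dots,t+H$.

Consider a block of times $i,\dots,i+n$ in this range. Some index $j$ is selected twice in the block. Let $t_1<t_2$ be successive times at which it is selected. Cycle $t_1$ cannot return $j$ to its starting bound, since $x_{t_1+1}-x_{t_1}$ would then be supported on $J_{t_1}$ and $f$ would not decrease.

There are two remaining cases. Either $j\in J_{t_1+1}$, and its gradient coordinate vanishes at time $t_1+1$. Or $j$ stays at the opposite bound until time $t_2$, when its gradient coordinate has the opposite sign. In both cases this coordinate changes by at least $\gamma$ within the block. So $Ax$ travels a distance of at least $\gamma/a$.

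The $n$ cycles of the block contain at most $3n$ moves: one final move each, and at most $2n$ followed by a deletion. A move from $x$ to $x'=x+\tau(y-x)$, with $\tau\in[0,1]$, decreases $f$ by
$$(\tau-\tau^2/2)\|A(y-x)\|^2\ge\tfrac12\|A(x'-x)\|^2.$$
By the Cauchy–Schwarz inequality, the block decreases $f$ by at least $\gamma^2/(6na^2)=\rho_t^2/(24n^2\chi^2)$. Summing over $H/n$ blocks gives $h_t-h_{t+H}\ge3\rho_t^2/8$. This contradicts $\rho_{t+H}>\rho_t/2$. $\square$

Each difference $x_{i+1}-x_i$ is supported on independent columns, so its norm is at most $2\rho_i/\sigma$. Lemma 3 gives $\sum_{i\ge t}\rho_i\le2H\rho_t$. Therefore,
$$a\|x_t-x^*\|\le W\rho_t,\qquad W=40n^3\chi^3.\tag{A.2}$$

#### A.2.2. Proof of the First Statement

Fix $t<T$. Let $e_j=|x_{tj}-x_j^*|$ and $\Gamma_t=\{j\notin J_t:e_j>0\}$. Since $|g_{tj}-g_j^*|\le a\rho_t$, (A.1) gives
$$h_t\le\sum_{j\in\Gamma_t}\big(|g_j^*|+a\rho_t\big)e_j.$$
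So for some $j\in\Gamma_t$, one of $|g_j^*|e_j$ and $a\rho_te_j$ is at least $h_t/(2n)$. Together with (A.1) and (A.2), this shows that
$$|g_j^*|e_j\le h_t\le2n|g_j^*|e_j\qquad\text{or}\qquad ae_j/W\le\rho_t\le4n\,ae_j.\tag{A.3}$$

For $j\in\Gamma_t$, the number $e_j$ is either $x_j^*$ or $u_j-x_j^*$, and neither depends on $t$. Thus $\rho_t$ lies in one of at most $4n$ fixed intervals, each with endpoint ratio at most $4nW$. By Lemma 3, each interval contains $\rho_t$ for at most $H\log_2(8nW)$ values of $t$. Hence $T\le40n^4c_A$.

#### A.2.3. Proof of the Second Statement

The coefficients of $x^*$ are now grouped by magnitude, in the spirit of the analysis of orthogonal matching pursuit in Zhang (2011). For each integer power of two $r$, let
$$k(r)=\#\{j: r/(8n)\le ax_j^*\le Wr\}.$$
Then $\sum_rk(r)\le s\log_2(16nW)$.

Consider $t$ with $r/2<\rho_t\le r$. For $j\in\Gamma_t$, it holds that $e_j=x_j^*>0$ and $g_j^*=0$. The second case of (A.3) must therefore apply, so $k(r)\ge1$.

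Write $x^*-x_t=e'+e''$, where $e''$ consists of the coordinates $j\in\Gamma_t$ with $ax_j^*<r/(8n)$. Both parts are admissible. Moreover, $\|e''\|_1\le r/(8a)$ and $\|Ae'\|\le9r/8$. By (A.2), $e'$ has at most $k(r)$ nonzero coordinates outside $J_t$. Lemma 2 and (A.1) give
$$\frac{r^2}8\le h_t\le G_t\left(\frac{9r\sqrt{k(r)}}{8\sigma}+\frac r{8a}\right)\le\frac{10\,G_t\,r\sqrt{k(r)}}{8\sigma}.$$

A complete cycle does at least as well as increasing the selected coordinate by $G_t/a^2$. It therefore decreases $f$ by at least
$$\frac{G_t^2}{2a^2}\ge\frac{r^2}{200\,k(r)\chi^2}.$$
Since $h_t\le r^2/2$, at most $100k(r)\chi^2$ complete cycles have $r/2<\rho_t\le r$. Summing over $r$ shows that there are at most $100sc_A$ complete cycles.

Finally, there are at most $T$ deletions in total. By Lemma 1, at least half of the cycles are complete. This proves Theorem 1.

### A.3. Proof of Theorem 2

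Let $v_t$ be the atom inserted in cycle $t$. In this section,
$$G_t=\langle g_t,x_t-v_t\rangle,\qquad\rho_t=(2h_t/\mu)^{1/2}.$$
Condition 1 and the optimality of $x^*$ give $\|x_t-x^*\|\le\rho_t$. Let $\lambda_t\in\mathbb R^{\mathcal V}$ be the weights of $x_t$, extended by zero outside $S_t$.

#### A.3.1. Separation of Inserted Atoms

The next lemma is due to Peña and Rodríguez (2019). A proof is included for completeness.

**Lemma 4.** *For every $y\in P$ there are $p\in\operatorname{conv}S_t$, $q\in P$ and $0\le\tau\le\|x_t-y\|/\delta$ such that $x_t-y=\tau(p-q)$.*

*Proof.* Among probability vectors $\nu$ on $\mathcal V$ that represent $y$, choose one minimizing $\|\lambda_t-\nu\|_1=2\tau$. The case $\tau=0$ is trivial. Otherwise, write $\lambda_t-\nu=\tau(\alpha-\beta)$ for probability vectors $\alpha,\beta$ with disjoint supports. Let $p,q$ be the points they represent. The support of $\alpha$ lies in $S_t$.

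Let $F$ be the smallest face containing $q$. Suppose an atom $w$ with $\alpha_w>0$ lies in $F$. Since $q$ is in the relative interior of $F$, it has a representation $\beta'$ with $\beta'_w>0$. Then $\nu-\tau\beta+\tau\beta'$ is a probability vector representing $y$. Its $\ell_1$ distance from $\lambda_t$ is $\tau\|\alpha-\beta'\|_1<2\tau$, a contradiction. Thus $F$ is a proper face and $p\in\operatorname{conv}(\mathcal V\setminus F)$, so $\|p-q\|\ge\delta$. $\square$

The function $\langle g_t,\cdot\rangle$ is constant on $\operatorname{aff}S_t$, so $\langle g_t,p-q\rangle=\langle g_t,x_t-q\rangle\le G_t$. Let $\mathcal C_t$ be the closed convex cone generated by $P-x_t$. Lemma 4 implies that
$$-\langle g_t,e\rangle\le G_t\|e\|/\delta\qquad\text{for all }e\in\mathcal C_t.\tag{A.4}$$

**Lemma 5.** *For every $t<T$, $\operatorname{dist}(v_t,\operatorname{aff}S_t)\ge\delta$.*

*Proof.* Write $-g_t=\xi+\eta$, where $\xi$ is the projection of $-g_t$ onto $\mathcal C_t$. Then $\langle\xi,\eta\rangle=0$, and $\langle\eta,e\rangle\le0$ for all $e\in\mathcal C_t$. Taking $e=\xi$ in (A.4) gives $\|\xi\|\le G_t/\delta$.

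All weights of $x_t$ on $S_t$ are positive. The entire linear space $\mathcal L=\operatorname{aff}S_t-x_t$ is therefore contained in $\mathcal C_t$, which forces $\eta\perp\mathcal L$. Since $g_t\perp\mathcal L$, also $\xi\perp\mathcal L$. Hence
$$G_t=\langle\xi+\eta,v_t-x_t\rangle\le\langle\xi,v_t-x_t\rangle\le\frac{G_t}\delta\operatorname{dist}(v_t,\operatorname{aff}S_t).$$
Dividing by $G_t>0$ proves the lemma. $\square$

#### A.3.2. Orthogonalization in Order of Insertion

Let $R=(1+D/\delta)^d$, so that $R\le(2\sqrt K)^d$.

**Lemma 6.** *For every $t<T$, $\|\lambda_{t+1}-\lambda_t\|_\infty\le2R\rho_t/D$.*

*Proof.* List $S_t\cup\{v_t\}$ as $w_0,\dots,w_k$, in order of most recent entry into the working set. Here $k\le d$. When $w_j$ last entered, the atoms $w_0,\dots,w_{j-1}$ were all present. By Lemma 5, $w_j$ has distance at least $\delta$ from their affine hull.

Let $\beta_j$ be the change in the weight of $w_j$ during cycle $t$, and let $e=x_{t+1}-x_t$. Then $\sum_j\beta_j=0$ and $e=\sum_{j\ge1}\beta_j(w_j-w_0)$. Apply Gram–Schmidt orthogonalization to $w_1-w_0,\dots,w_k-w_0$. Taking the inner product of $e$ with the $j$th orthonormal vector gives
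$$\delta|\beta_j|\le\|e\|+D\sum_{i>j}|\beta_i|.$$
Set $B_j=\|e\|+D\sum_{i\ge j}|\beta_i|$. Then $B_{k+1}=\|e\|$ and $B_j\le(1+D/\delta)B_{j+1}$, so $B_1\le R\|e\|$. Every $|\beta_j|$, including $|\beta_0|$, is at most $\sum_{i\ge1}|\beta_i|\le B_1/D$. Finally, $\|e\|\le\rho_t+\rho_{t+1}\le2\rho_t$. $\square$

#### A.3.3. Decay of the Error

The next lemma is a form of the linear convergence result of Lacoste-Julien and Jaggi (2015).

**Lemma 7.** *It holds that $h_1\le LD^2/2$. In addition, for all integers $t,i\ge0$,*
$$\rho_{t+i}\le\rho_t\exp\left(-\frac{i-d}{8K}\right).$$

*Proof.* Assume $T\ge1$. The first cycle involves two atoms, so it has at most one deletion and is complete. By Condition 1 and the choice of $v_0$,
$$f(x_1)\le f(v_0)\le f(x_0)+\langle g_0,x^*-x_0\rangle+LD^2/2\le f(x^*)+LD^2/2.$$

For $t<T$, convexity gives $h_t\le G_t$. Condition 1 and (A.4) give
$$h_t\le\frac{G_t}\delta\|x_t-x^*\|-\frac\mu2\|x_t-x^*\|^2\le\frac{G_t^2}{2\mu\delta^2}.$$
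A complete cycle does at least as well as every point of $[x_t,v_t]$. It therefore decreases $f$ by at least $\max_{\tau\in[0,1]}(\tau G_t-\tau^2LD^2/2)$. If $G_t\le LD^2$, this maximum is $G_t^2/(2LD^2)\ge h_t/K$. Otherwise it is at least $G_t/2\ge h_t/2$. In both cases, $h_{t+1}\le(1-1/(2K))h_t$.

Any $i$ consecutive cycles contain at most $i+d$ deletions, since working sets have between $1$ and $d+1$ atoms. By Lemma 1, at least $(i-d)/2$ of these cycles are complete. Thus $h_{t+i}\le h_t\exp(-(i-d)/(4K))$, which also holds trivially if $t+i>T$. Taking square roots proves the lemma. $\square$

Lemma 7 implies that $\sum_{i\ge t}\rho_i\le(d+8K+1)\rho_t\le10dK\rho_t$. Summing the bound in Lemma 6 then yields
$$\|\lambda_t-\lambda_T\|_\infty\le20\,dKR\,\rho_t/D.\tag{A.5}$$

#### A.3.4. Main Counting Bound

**Lemma 8.** *For each $1\le t<T$ there is an atom $w\in S_T\setminus S_t$ such that*
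$$\frac{D\,\lambda_T(w)}{20\,dKR}\le\rho_t\le(d+1)\sqrt K\,D\,\lambda_T(w).$$

*Proof.* Let $\epsilon$ be the total final weight of the atoms in $S_T\setminus S_t$. The first step is to show that $h_t\le L\epsilon^2D^2/2$.

If $S_t\cap S_T=\varnothing$, then $\epsilon=1$, and the claim follows from $h_t\le h_1$ and Lemma 7. Otherwise, start from $x^*$ and transfer all weight on $S_T\setminus S_t$ to one atom of $S_t\cap S_T$. The resulting point $y$ lies in $\operatorname{aff}S_t\cap\operatorname{aff}S_T$ and satisfies $\|y-x^*\|\le\epsilon D$. Now $x_t$ minimizes $f$ on $\operatorname{aff}S_t$, and $\nabla f(x^*)$ is orthogonal to $y-x^*$. Hence
$$f(x_t)\le f(y)\le f(x^*)+L\epsilon^2D^2/2.$$

It follows that $0<\rho_t\le\sqrt{L/\mu}\,\epsilon D\le\sqrt K\,\epsilon D$. In particular, $S_T\setminus S_t$ is nonempty. Let $w$ be an atom of this set with the largest final weight. The upper bound follows from $\epsilon\le(d+1)\lambda_T(w)$. The lower bound follows from (A.5), because $\lambda_t(w)=0$. $\square$

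Charge each cycle $1\le t<T$ to an atom given by Lemma 8. For the cycles charged to one atom, $\rho_t$ lies in a fixed interval with endpoint ratio
$$\Lambda=20\,d(d+1)K^{3/2}R\le40d^2K^{3/2}(2\sqrt K)^d\le(80K^2)^d\le(9K)^{2d},$$
where $40d^2\le40^d$ was used. By Lemma 7, the indices of two such cycles differ by at most $d+8K\ln\Lambda$. Each of the $s$ atoms is therefore charged at most
$$1+d+16\,dK\ln(9K)\le17\,dK\ln(9K)$$
times. Adding the cycle $t=0$ proves Theorem 2.

### A.4. Proof of Theorems 3 and 4

Let $F$ be a nonempty proper face of $P$. Among the rows of $C$ that are tight on all of $F$, choose a maximal linearly independent set, and let $p$ be its sum. Then $\|p\|\le n^{3/2}\Delta$.

A point of $P$ belongs to $F$ exactly when all the chosen rows are tight at it. Their right-hand sides are integers, because $F$ contains an integer vertex. Their slacks at vertices are therefore nonnegative integers. So $\langle p,\cdot\rangle$ is constant on $F$, and is smaller by at least $1$ at every vertex outside $F$. It follows that
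$$\delta\ge\frac1{n^{3/2}\Delta},\qquad K\le n^3\Delta^2D^2.$$
Theorem 3 follows from Theorem 2, using $d\le n$, and using $D^2\le n$ for $0/1$ polytopes.

For Theorem 4, note that $B(\phi)=B(\psi)+w$. The run is therefore a translate of a run on $B(\psi)$ with target $-w$. By Edmonds (1970), coordinate $i$ of a vertex of $B(\psi)$ has the form $\psi(I\cup\{i\})-\psi(I)$ with $i\notin I$. This is an integer, and by submodularity it lies between $\psi(E)-\psi(E\setminus\{i\})$ and $\psi(\{i\})$. Thus Condition 2 holds with $\Delta=1$, and $D^2\le nM^2$. If $B(\psi)$ is a single point, then $T=0$. Otherwise Theorem 3 gives the stated bound.
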